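\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Dir}[1]{{\Uparrow^{#1}}}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gexp}{gexp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Every point in a closed Alexandrov space is critical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C23, 53C20, 53C22}
\keywords{Alexandrov space, distance function, critical point, Ricci limit space, geodesic loop}

\begin{abstract}
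We prove that, in a closed Alexandrov space of any dimension, each point is critical for the distance function from some other point. In dimensions at least two, compactness can be dropped if the second point is allowed to be an end. The statement fails for non-collapsed limits of manifolds with bounded Ricci curvature. We also give explicit metrics on $\Sph^n$, $n\geq 2$, in which no point at all is the midpoint of a geodesic loop with minimal halves.
\end{abstract}

\maketitle

\section{Main results}

The critical point theory of distance functions, which goes back to Grove and Shiohama \cite{GroShio}, needs only minimal geodesics and angles. It therefore makes sense in Alexandrov spaces, where it underlies much of the structure theory (see \cite{Per2,Pet}). Let $\Sigma_p$ be the space of directions at a point $p$ and, for $q\neq p$, let $\Dir{q}\subset\Sigma_p$ be the set of initial directions of the \emph{segments} (minimal geodesics) from $p$ to $q$. One says that $p$ is \emph{critical} for $q$ if every direction at $p$ makes an angle of at most $\pi/2$ with some element of $\Dir{q}$. Otherwise $p$ is \emph{regular} for $q$.

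B\'ar\'any, Itoh, V\^ilcu and Zamfirescu \cite{BIVZ} discovered that on a closed Alexandrov surface no point is regular for all other points. The number of points for which a given point of a surface is critical was later studied in \cite{IVZ}. Galaz-Garc\'ia and Guijarro \cite{GG} proved the existence statement for closed Riemannian manifolds of every dimension. They smooth the distance function and use an Euler class, and they point out that this method does not apply to Alexandrov spaces. As far as we know, the case of Alexandrov spaces of dimension at least three has remained open. Our first theorem settles it.

Throughout, an \emph{Alexandrov space} is a complete length space of finite positive dimension with curvature bounded below. The bound is only required locally, so that all complete connected Riemannian manifolds are included. \emph{Closed} means compact and without boundary.

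\begin{theorem}
\label{T:Closed}
Every point $p$ of a closed Alexandrov space is critical for some point $q\neq p$.
\end{theorem}

Euclidean space and the flat disc show that neither compactness nor the absence of boundary can simply be omitted. There are nevertheless statements covering both situations. Given an end $\omega$ of the space, let $\Dir{\omega}$ be the set of initial directions of the rays from $p$ to $\omega$. We define criticality for $\omega$ as above, with $\Dir{\omega}$ in place of $\Dir{q}$; this refines the usual notion of a critical point of infinity. Recall also that $\rad\Sigma_p=\min_\eta\max_\xi|\xi\eta|$, where $|\xi\eta|$ denotes distance.

\begin{theorem}
\label{T:General}
Let $X$ be an Alexandrov space of dimension at least two and let $p\in X$.
\begin{enumerate}[\upshape(a)]
\item If $X$ has no boundary, then $p$ is critical for some point $q\neq p$ or for some end of $X$.
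\item The point $p$ is critical for points $q\neq p$ arbitrarily close to it if and only if $\rad\Sigma_p\leq\pi/2$. This holds, in particular, whenever $p\in\partial X$.
\end{enumerate}
\end{theorem}

Many results on Alexandrov spaces have counterparts for limits of manifolds with a lower Ricci curvature bound, so one may ask: \emph{Does Theorem~\ref{T:Closed} hold for such limits?} It does not, even when the bound is two-sided, there is no collapse, and the only singularity is an exact cone, so that directions and angles are unambiguous.

\begin{theorem}
\label{T:Ricci}
There is a sequence of closed Riemannian $6$-manifolds, with uniformly bounded Ricci curvature and volume bounded away from zero, that converges in the Gromov--Hausdorff sense to a compact space $X$ with the following properties. The space $X$ is a smooth Riemannian manifold away from one point $p$, near which it is a metric cone over a closed Riemannian manifold, and $p$ is regular for every $q\neq p$.
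\end{theorem}

Finally, we turn to the way in which criticality occurs. Call a point $p$ of a Riemannian manifold a \emph{loop midpoint} if two segments from $p$ to some $q\neq p$ have opposite initial vectors. Answering a question of Wilking, \cite[Theorem~2]{GG} provides metrics for which \emph{some} point is not a loop midpoint. Itoh, V\^ilcu and Zamfirescu \cite[Question~3]{IVZ} asked whether every metric on $\Sph^2$, or at least a dense set of metrics, has at least one loop midpoint. The answer is negative, and it remains so in all higher dimensions.

\begin{theorem}
\label{T:Loops}
Let $M$ be a sphere of dimension at least two, or a product of such spheres. Then the Riemannian metrics on $M$ with no loop midpoint form a non-empty open set in the $C^\infty$ topology. On a sphere, this set contains metrics arbitrarily close to the round one.
\end{theorem}

For $\Sph^2$, Theorem~\ref{T:Loops} can be read off from the Zoll metrics of diameter less than $\pi$ found by Balacheff, Croke and Katz \cite{BCK}, although the connection seems not to have been noticed. We borrow their idea of deforming the round metric by an odd conformal factor. We replace the Zoll property by a first-order estimate, which works in every dimension and gives explicit metrics.

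Theorems~\ref{T:Closed} and~\ref{T:General} are proved in Sections~\ref{S:Closed} and~\ref{S:General}. Section~\ref{S:Ricci} contains the proof of Theorem~\ref{T:Ricci}, based on a Ricci-flat metric of Calabi \cite{Cal}, and Section~\ref{S:Loops} that of Theorem~\ref{T:Loops}.

\section{Proof of Theorem~\ref{T:Closed}}
\label{S:Closed}

A closed Alexandrov space of dimension one is a circle, where each point is critical for its antipode. So let $X$ be an Alexandrov space of dimension $n\geq2$, fix $p\in X$, and write $\Sigma=\Sigma_p$. We will not assume that $X$ is closed until the last step. Homology and cohomology have coefficients in $\Z_2$.

As in \cite{BIVZ,GG}, the final contradiction is a degree argument. If $p$ is regular for every other point, we replace the multivalued map $q\mapsto\Dir{q}$ by a continuous map into $\Sigma$ that is homologically non-trivial on a small sphere around $p$. In a closed space that sphere bounds in the complement of $p$, so no such map exists. The difficulty is that directions cannot be averaged and $\Sigma$ need not be a manifold. We use instead that regularity confines $\Dir{q}$ to a convex subset of $\Sigma$, and that non-empty intersections of these subsets are contractible. There are seven steps.

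\medskip
\noindent\textbf{Step 1.} We collect the standard facts that we need; see \cite{BGP,AKP} for the foundations.

\begin{enumerate}[(F1)]
\item The space $X$ is proper. The space $\Sigma$ is a compact Alexandrov space of dimension $n-1$ and curvature at least $1$. For $n=2$ this means a circle of length at most $2\pi$ or an interval of length at most $\pi$. Triangles in $\Sigma$ have perimeter at most $2\pi$, directions of segments are dense in $\Sigma$, and $\partial\Sigma\neq\emptyset$ exactly when $p\in\partial X$ \cite{BGP}.

\item Every point of an Alexandrov space has arbitrarily small \emph{conical neighborhoods}, that is, open neighborhoods pointed homeomorphic to the open cone over its space of directions \cite{Per1,Kap}. In particular, open subsets of Alexandrov spaces are absolute neighborhood retracts (ANRs), and $\Sigma$ has finite-dimensional homology. If $\partial\Sigma\neq\emptyset$, then $\Sigma$ is contractible \cite{Per1}.

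\item A function $f$ is \emph{$(-\lambda)$-concave} if $f(\gamma(s))+\lambda s^2/2$ is concave for all unit speed segments $\gamma$ in its domain. Every point of an Alexandrov space is the strict maximum of a Lipschitz function, defined near it, that is $(-\lambda)$-concave for some $\lambda>0$ (\cite[3.6]{Per2}, \cite[Section~7.1]{Pet}).

\item A locally Lipschitz semiconcave function $f$ has a continuous gradient flow $\Phi^t$, along which $f$ does not decrease and which fixes the maxima of $f$. On a compact convex superlevel set where $f$ is $(-\lambda)$-concave, $\Phi^t$ is defined for all $t\geq0$ and is $e^{-\lambda t}$-Lipschitz (\cite[Section~2]{Pet}, \cite{AKP}).

\item Let $T_p$ be the Euclidean cone over $\Sigma$. On a small ball around the vertex, the gradient exponential map $\gexp\colon T_p\to X$ is $2$-Lipschitz and satisfies $\gexp(s\eta)=\gamma(s)$ whenever $\gamma\colon[0,s]\to X$ is a unit speed segment from $p$ with direction $\eta$ \cite[Section~3]{Pet}.
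\end{enumerate}

\medskip
\noindent\textbf{Step 2.} We record how $\Dir{q}$ depends on $q$.

\begin{lem}
\label{L:usc}
If segments $\gamma_j$ starting at $p$ converge to a non-constant segment $\gamma$, then their directions converge to the direction of $\gamma$. Consequently, for every open $C\subset\Sigma$, the set $\{q\neq p:\Dir{q}\subset C\}$ is open.
\end{lem}

\begin{proof}
Let $\eta_0$ be the direction of $\gamma$ and let $\eta$ be a limit point of the directions of the $\gamma_j$. Let $\sigma$ be a segment from $p$, with direction $\zeta$. For small $s$, the angle between $\gamma_j$ and $\sigma$ is at least the comparison angle $\widetilde\angle\,\gamma_j(s)\,p\,\sigma(s)$. Letting $j\to\infty$ and then $s\to0$ gives $|\eta\zeta|\geq|\eta_0\zeta|$. By density this holds for all $\zeta\in\Sigma$, and $\zeta=\eta$ gives $\eta=\eta_0$. The second assertion follows from the Arzel\`a--Ascoli theorem.
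\end{proof}

For small $r>0$, define a continuous map $e_r\colon\Sigma\to X$ by $e_r(\xi)=\gexp(r\xi)$.

\begin{lem}
\label{L:sphere}
Given $\eps>0$, for all sufficiently small $r$ and all $\xi\in\Sigma$ we have $0<|p\,e_r(\xi)|\leq2r$ and $\Dir{e_r(\xi)}\subset B_\eps(\xi)$.
\end{lem}

\begin{proof}
We claim that, uniformly for $v,w$ in bounded subsets of $T_p$,
\begin{equation}
\label{Eq:Blowup}
\frac1r\,|\gexp(rv)\,\gexp(rw)|\longrightarrow|vw|\qquad\text{as }r\to0.
\end{equation}
When $v$ and $w$ are multiples of directions of segments, this is the definition of angle. Such pairs are dense, the left-hand sides are uniformly Lipschitz in $(v,w)$, and $T_p$ is proper, so the claim follows.

Let $q=e_r(\xi)$ and write $|pq|=sr$. By \eqref{Eq:Blowup}, $s\to1$ uniformly in $\xi$. If $\eta\in\Dir{q}$, then $\gexp(rs\eta)=q=\gexp(r\xi)$. Using \eqref{Eq:Blowup} again, the distance from $s\eta$ to $\xi$ in $T_p$ tends to zero uniformly, and hence so does $|\eta\xi|$.
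\end{proof}

\medskip
\noindent\textbf{Step 3.} Call an open set $C\subset\Sigma$ a \emph{cap} if it contains every segment joining two of its points, and if there is a locally Lipschitz concave function $f\colon C\to(0,\infty)$ with the following property: for each $c>0$, the set $\{f\geq c\}$ is compact and $f$ is $(-\lambda)$-concave on it for some $\lambda=\lambda(c)>0$. We allow the empty cap. For $\xi\in\Sigma$, put
\[
V(\xi)=\{\eta\in\Sigma:|\xi\eta|>\pi/2\}.
\]
Thus $p$ is regular for $q$ if and only if $\Dir{q}\subset V(\xi)$ for some $\xi$.

The next lemma combines the convexity of the sets $V(\xi)$, familiar from the sphere theorems \cite{GroShio,GP}, with the construction of good coverings by Mitsuishi and Yamaguchi \cite{MY}.

\begin{lem}
\label{L:caps}
The sets $V(\xi)$ are caps, every point of $\Sigma$ lies in caps of arbitrarily small diameter, and finite intersections of caps are caps. Every non-empty cap is contractible and is an absolute retract.
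\end{lem}

\begin{proof}
Let $f(\eta)=-\cos|\xi\eta|$ and let $\gamma\colon[0,L]\to\Sigma$ be a segment with distinct endpoints in $V(\xi)$. The perimeter bound gives $L<\pi$, and triangle comparison gives
\[
f(\gamma(s))\geq\frac{\sin(L-s)\,f(\gamma(0))+\sin(s)\,f(\gamma(L))}{\sin L}>0.
\]
Hence $\gamma$ lies in $V(\xi)$. The same inequality on subsegments says that $(f\circ\gamma)''\leq-f\circ\gamma$ in the barrier sense. So $V(\xi)$ is a cap, with $\lambda(c)=c$.

Next, let $h$ be a function as in (F3), defined on a small ball $B_{4\rho}(\xi)$ and with strict maximum at $\xi$. Let $m<h(\xi)$ be its maximum on $\{\eta:\rho\leq|\xi\eta|\leq3\rho\}$, and put $C=B_\rho(\xi)\cap\{h>m\}$. A segment with endpoints in $C$ stays in $B_{2\rho}(\xi)$, and $h>m$ along it, so it lies in $C$. Thus $C$ is a cap containing $\xi$, with $f=h-m$. For an intersection of caps, take the minimum of the corresponding functions.

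Finally, let $C$ be a non-empty cap and let $\zeta$ be the maximum point of its function $f$. Any compact subset of $C$ lies in some $\{f\geq c\}$ with $c>0$. By (F4), the gradient flow deforms it within $C$ into a conical neighborhood of $\zeta$ contained in $C$. Hence $C$ is path connected and its homotopy groups vanish. An ANR with this property is contractible and is an absolute retract \cite{Hu}.
\end{proof}

\medskip
\noindent\textbf{Step 4.} We will construct maps into $\Sigma$ with the following version of the classical carrier lemma. For a non-empty set of indices $I$, we write $K_I=\bigcap_{i\in I}K_i$ and $C_I=\bigcap_{i\in I}C_i$.

\begin{lem}
\label{L:carrier}
Let $K_1,\dots,K_N$ be closed sets covering a compact metric space $Y$, and let $C_1,\dots,C_N$ be caps such that $C_I\neq\emptyset$ whenever $K_I\neq\emptyset$. Let $A\subset Y$ be closed, possibly empty. Then every continuous map $A\to\Sigma$ sending $A\cap K_i$ into $C_i$ for all $i$ extends to a continuous map $Y\to\Sigma$ sending $K_i$ into $C_i$ for all $i$.
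\end{lem}

\begin{proof}
Put $Y_k=A\cup\bigcup_{|I|=k}K_I$, so that $A=Y_{N+1}\subset\dots\subset Y_1=Y$. Suppose that the map has been defined on $Y_{k+1}$ and sends $Y_{k+1}\cap K_i$ into $C_i$ for all $i$. If $|I|=k$ and $K_I\neq\emptyset$, then $C_I$ is an absolute retract by Lemma~\ref{L:caps}. Hence the map $K_I\cap Y_{k+1}\to C_I$ extends to a map $K_I\to C_I$. For different $I$, $J$ of cardinality $k$ we have $K_I\cap K_J\subset Y_{k+1}$, so these extensions fit together into a continuous map on $Y_k$. A point of $K_I\setminus Y_{k+1}$ belongs to $K_i$ only when $i\in I$, so the required inclusions persist. The lemma follows by descending induction on $k$.
\end{proof}

\medskip
\noindent\textbf{Step 5.} Fix a conical neighborhood $U$ of $p$. By Lemma~\ref{L:caps}, we can cover $\Sigma$ by finitely many closed sets $D_j$, each contained in a cap $C_j$ of diameter less than $\pi/2$. By Lemma~\ref{L:sphere}, for all sufficiently small $r$ the map $e=e_r$ satisfies
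\begin{equation}
\label{Eq:Small}
e(\Sigma)\subset U\setminus\{p\}\qquad\text{and}\qquad\Dir{q}\subset C_j\quad\text{for all }q\in e(D_j).
\end{equation}
Fix such an $r$.

A \emph{regular cover} of a compact set $Y\subset X\setminus\{p\}$ is a finite family of pairs $(K_i,\xi_i)$, where the $K_i$ are closed sets with union $Y$ and $\Dir{q}\subset V(\xi_i)$ for all $q\in K_i$. By Lemma~\ref{L:usc}, a regular cover exists as soon as $p$ is regular for every point of $Y$.

\begin{lem}
\label{L:key}
Let $Y\subset X\setminus\{p\}$ be a compact set containing $e(\Sigma)$, with a regular cover $(K_i,\xi_i)$. Then there is a continuous map $\ell\colon Y\to\Sigma$ such that $\ell(K_i)\subset V(\xi_i)$ for all $i$, and such that $\ell\circ e$ is homotopic to the identity of $\Sigma$ and moves every point by less than $\pi/2$.
\end{lem}

\begin{proof}
Assign the cap $V(\xi_i)$ to the closed set $K_i$, and the cap $C_j$ to the closed set $e(D_j)$. If a point $q$ lies in several of these closed sets, then by \eqref{Eq:Small} the non-empty set $\Dir{q}$ lies in all the corresponding caps. Lemma~\ref{L:carrier}, with $A=\emptyset$, therefore gives $\ell$ with $\ell(K_i)\subset V(\xi_i)$ and $\ell(e(D_j))\subset C_j$.

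Both $\ell\circ e$ and the identity send $D_j$ into $C_j$. This gives the bound on the displacement. It also gives the homotopy: apply Lemma~\ref{L:carrier} to the cover of $\Sigma\times[0,1]$ by the sets $D_j\times[0,1]$, with the caps $C_j$ and $A=\Sigma\times\{0,1\}$.
\end{proof}

\begin{lem}
\label{L:inj}
Suppose that $p$ is regular for every $q\neq p$. Then $e_*\colon H_{n-1}(\Sigma)\to H_{n-1}(U\setminus\{p\})$ is an isomorphism, and the map $H_{n-1}(U\setminus\{p\})\to H_{n-1}(X\setminus\{p\})$ is injective.
\end{lem}

\begin{proof}
Let $a\in H_{n-1}(\Sigma)$ and suppose that $e_*a$ vanishes in $X\setminus\{p\}$. Then it vanishes in some compact set $Y$ with $e(\Sigma)\subset Y\subset X\setminus\{p\}$, and Lemma~\ref{L:key} gives $a=\ell_*e_*a=0$. So the composition of the two maps in the statement is injective. Since $U\setminus\{p\}$ is homeomorphic to $\Sigma\times\R$, the first map is an injection between vector spaces of the same finite dimension. Both assertions follow.
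\end{proof}

\medskip
\noindent\textbf{Step 6.} We need the mod $2$ fundamental class. The following statement is known; we recall the argument, which follows \cite{GP} and \cite[Section~2]{Mit}.

\begin{lem}
\label{L:class}
Let $Z$ be an Alexandrov space of dimension $m\geq1$ without boundary, let $K\subset Z$ be compact, and let $x\in K$. Then the map $H_m(Z,Z\setminus K)\to H_m(Z,Z\setminus\{x\})$ is non-zero.
\end{lem}

\begin{proof}
By (F2) and induction on the dimension, the manifold points of $Z$ form an open dense set $Z_0$, whose complement $S$ is empty if $m\leq2$ and has dimension at most $m-3$ otherwise. Hence $H^{m-1}_c(S)=0$ in Alexander--Spanier cohomology, and $H^m_c(Z_0)\to H^m_c(Z)$ is injective. On open subsets of $Z$ this theory agrees with the singular one.

Let $U'$ be a conical neighborhood of $x$ and let $O\subset U'\cap Z_0$ be a coordinate ball. The map $H^m_c(O)\to H^m_c(Z_0)$ is non-zero, hence so is $H^m_c(O)\to H^m_c(Z)$. The latter factors through $H^m_c(U')\cong H^m(Z,Z\setminus\{x\})$. Therefore $H^m(Z,Z\setminus\{x\})\to H^m_c(Z)$ is non-zero. This map in turn factors through $H^m(Z,Z\setminus K)$, and the lemma follows by duality over the field $\Z_2$.
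\end{proof}

\medskip
\noindent\textbf{Step 7.} Now let $X$ be closed and suppose that $p$ is regular for every $q\neq p$. In the exact sequence
\[
H_n(X)\longrightarrow H_n(X,X\setminus\{p\})\overset{\partial}{\longrightarrow}H_{n-1}(X\setminus\{p\}),
\]
the map $\partial$ is the composition of the isomorphisms
\begin{equation}
\label{Eq:Local}
H_n(X,X\setminus\{p\})\cong H_n(U,U\setminus\{p\})\cong H_{n-1}(U\setminus\{p\})
\end{equation}
with the map induced by inclusion. By Lemma~\ref{L:inj}, $\partial$ is injective, so the first arrow in the sequence is zero. This contradicts Lemma~\ref{L:class} with $K=Z=X$. \hfill$\square$

\begin{rem}
Steps 1--5 use the curvature bound only in a neighborhood of $p$, and Step 7 uses only the conclusion of Lemma~\ref{L:class}. We have therefore proved the following statement. It applies, for instance, to any length metric inducing the topology of a closed manifold, provided that the metric is smooth Riemannian near $p$.
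\end{rem}

\begin{thm}
Let $X$ be a compact length space and let $p\in X$ have a neighborhood isometric to an open subset of an Alexandrov space of dimension $n\geq2$. If $H_n(X)\to H_n(X,X\setminus\{p\})$ is non-zero, then $p$ is critical for some $q\neq p$.
\end{thm}

\section{Proof of Theorem~\ref{T:General}}
\label{S:General}

We keep the notation of Section~\ref{S:Closed} and write $\bar B_R$ for the closed ball of radius $R$ around $p$. An end $\omega$ is a choice, for each $R>0$, of a component $\omega(R)$ of $X\setminus\bar B_R$, such that $\omega(R')\subset\omega(R)$ for $R'>R$. A unit speed ray $\gamma$ from $p$ \emph{goes to} $\omega$ if $\gamma(s)\in\omega(R)$ whenever $s>R$. Each $\omega(R)$ is open and closed in $X\setminus\bar B_R$.

\begin{lem}
\label{L:ends}
Suppose that $p$ is regular for every end. Then there is $R>0$ with the following property: for each component $W$ of $X\setminus\bar B_R$ there is $\xi_W\in\Sigma$ such that $\Dir{q}\subset V(\xi_W)$ for all $q\in W$.
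\end{lem}

\begin{proof}
Otherwise, for each positive integer $j$ there is a component $W_j$ of $X\setminus\bar B_j$ admitting no such direction. Choose a segment $\gamma_j$ from $p$ to a point of $W_j$. After passing to a subsequence, the $\gamma_j$ converge to a ray, which goes to some end $\omega$. For fixed $R$ and large $j$ we have $\gamma_j(R+1)\in\omega(R)$. The rest of $\gamma_j$, together with $W_j$, is connected and misses $\bar B_R$. Hence $W_j\subset\omega(R)$ for large $j$.

Choose $\xi$ with $\Dir{\omega}\subset V(\xi)$. By the choice of $W_j$, there is a segment $\sigma_j$ from $p$ to a point of $W_j$ whose direction is not in $V(\xi)$. For fixed $s>R$ and large $j$ we have $\sigma_j(s)\in\omega(R)$. So a subsequence of the $\sigma_j$ converges to a ray going to $\omega$. By Lemma~\ref{L:usc}, its direction is not in $V(\xi)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of part (a)]
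Suppose that $p$ is regular for all other points and for all ends, and take $R$ as in Lemma~\ref{L:ends}. By Lemma~\ref{L:class}, there is a singular $n$-chain $c$, with $\partial c$ supported in $X\setminus\bar B_R$, that represents a non-zero class in $H_n(X,X\setminus\{p\})$. After subdividing, we may write $c=c'+c''$, with $c'$ supported in $U$ and $c''$ supported in $X\setminus\{p\}$.

By \eqref{Eq:Local}, the cycle $\partial c'$ is non-zero in $H_{n-1}(U\setminus\{p\})$. By Lemma~\ref{L:inj}, its class is $e_*a$ for some $a\neq0$. On the other hand, $\partial c'$ is homologous in $X\setminus\{p\}$ to $\partial c$, and $\partial c$ is a finite sum of cycles $z_W$, each supported in one component $W$ of $X\setminus\bar B_R$. Hence there is a compact set $Y\subset X\setminus\{p\}$, containing $e(\Sigma)$ and the supports of the $z_W$, such that
\[
e_*a=\sum_W[z_W]\qquad\text{in }H_{n-1}(Y).
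\]
Take a regular cover of $Y$ and add to it the pairs $(\operatorname{supp}z_W,\xi_W)$. The map $\ell$ of Lemma~\ref{L:key} sends the support of $z_W$ into the contractible set $V(\xi_W)$. Since $n-1\geq1$, we get $\ell_*[z_W]=0$ for all $W$. Thus $a=\ell_*e_*a=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $\Omega$ be the union of all the sets $V(\xi)$. Then $\rad\Sigma>\pi/2$ if and only if $\Omega=\Sigma$.

Suppose first that $\Omega=\Sigma$. A point $q$ near $p$ equals $e_{|pq|}(\eta)$ for any $\eta\in\Dir{q}$, so Lemma~\ref{L:sphere} shows that $\diam\Dir{q}\to0$ as $q\to p$. Once this diameter is smaller than a Lebesgue number of the cover $\{V(\xi)\}$, the point $p$ is regular for $q$.

Conversely, suppose that $p$ is regular for all $q\neq p$ close to $p$. Choose $r$ in Step 5 so small that $Y=e(\Sigma)$ consists of such points. Lemma~\ref{L:key} gives a map $\psi=\ell\circ e\colon\Sigma\to\Sigma$ that has image in $\Omega$, is homotopic to the identity, and moves points by less than $\pi/2$.

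We claim that $\partial\Sigma=\emptyset$. For $\eta\in\Omega$ the cap $V(\eta)$ is non-empty, so by strict concavity there is a unique point $\alpha(\eta)$ farthest from $\eta$. By uniqueness and compactness, $\alpha\colon\Omega\to\Sigma$ is continuous. It moves every point by more than $\pi/2$, so $\alpha\circ\psi$ has no fixed point. By the Lefschetz fixed point theorem, the compact ANR $\Sigma$ is not contractible, and the claim follows from (F2).

If $\psi$ omitted a point $\eta$, then, because $\psi_*$ is the identity, the map $H_{n-1}(\Sigma)\to H_{n-1}(\Sigma,\Sigma\setminus\{\eta\})$ would vanish. This is excluded by Lemma~\ref{L:class}. Hence $\Omega=\Sigma$, which proves the equivalence. The claim shows moreover that $p\notin\partial X$, which proves the last assertion.
\end{proof}

\begin{rem}
Part (a) fails for the real line, so the restriction on the dimension is needed. By the radius sphere theorem \cite{GP}, an Alexandrov space of curvature at least $1$ and radius greater than $\pi/2$ is homeomorphic to a sphere. Part (b) and (F2) therefore show that a point which is critical for only finitely many points has a neighborhood homeomorphic to $\R^n$.
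\end{rem}

\section{Criticality under Ricci curvature bounds}
\label{S:Ricci}

\begin{proof}[Proof of Theorem~\ref{T:Ricci}]
We will arrange that the space of directions at $p$ is a circle bundle over a base of radius greater than $\pi/2$, and that each set $\Dir{q}$ lies in one fiber.

Let $(B,g_B)$ be the product of two round $2$-spheres of curvature $6$. It is K\"ahler--Einstein, with $\operatorname{Ric}=6g_B$, and each of its points is at distance $\pi/\sqrt3$ from some other point. Let $\Sigma\to B$ be the unit circle bundle of the canonical line bundle. Let $\theta$ be its connection form, scaled to have integral $2\pi/3$ over each fiber, and give $\Sigma$ the metric $\theta^2+g_B$. For a positive function $F$ on an interval $J\subset(0,\infty)$, consider the metric
\[
g_F=\frac{dr^2}{F(r)}+r^2F(r)\,\theta^2+r^2g_B
\]
on $J\times\Sigma$. We need two facts about these metrics.

First, $g_F$ is Ricci-flat for $F(r)=1-\eps^6/r^6$. This is Calabi's metric on the canonical bundle \cite{Cal}. Indeed, the Ricci eigenvalues of $g_F$ are $(6-6F-rF')/r^2$ in the directions of $B$ and $-(7F'+rF'')/(2r)$ in the other two.

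Second, suppose that $F$ is smooth up to an endpoint $r_0>0$ of $J$, with $F(r_0)=0$ and $r_0|F'(r_0)|=6$. Then $g_F$ closes up smoothly when the circle fibers over $r=r_0$ are collapsed. Indeed, $r$ is a smooth even function of the distance $\rho$ to $\{r=r_0\}$, and the length $\frac{2\pi}{3}r\sqrt F$ of the fibers is a smooth odd function of $\rho$ with derivative $2\pi$ at $\rho=0$.

Choose a smooth function $F_0$ on $[0,3]$ that equals $1$ on $[0,2]$, is positive on $[0,3)$, and satisfies $F_0(3)=0$ and $F_0'(3)=-2$. Let $X$ be the completion of $((0,3)\times\Sigma,g_{F_0})$. It is obtained by adding a point $p$ at $r=0$ and a copy of $B$ at $r=3$. It is smooth away from $p$, and near $p$ it is the cone over $\Sigma$.

Let $\chi\colon[0,3]\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,3]$. For $0<\eps<1/2$, put
\[
F_\eps(r)=F_0(r)-\chi(r)\,\eps^6/r^6,\qquad\eps\leq r\leq3.
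\]
The metric $g_{F_\eps}$ closes up smoothly at both ends and defines a closed Riemannian manifold $M_\eps$. It is Ricci-flat on $\{r\leq1\}$, and as $\eps\to0$ it converges smoothly to $g_{F_0}$ on $\{r\geq\delta\}$ for each $\delta>0$. This gives the bounds on Ricci curvature and volume. For $\eps<\delta\leq1$, the region $\{r\leq\delta\}$ has diameter at most $(2+\diam\Sigma)\delta$, because
\[
\int_\eps^\delta\frac{dr}{\sqrt{1-\eps^6/r^6}}\leq\int_\eps^\delta\frac{dr}{\sqrt{1-\eps^2/r^2}}\leq\delta.
\]
Hence $M_\eps$ converges to $X$ in the Gromov--Hausdorff sense.

The length of a curve in $X$ is at least $\int|dr|/\sqrt{F_0}$, so the segments from $p$ are exactly the radial curves. Thus $\Dir{q}$ is a single point if $0<r(q)<3$, and a single fiber of $\Sigma\to B$ if $r(q)=3$. In either case it lies over one point $b\in B$. Choose $\xi\in\Sigma$ over a point at distance $\pi/\sqrt3$ from $b$. The projection to $B$ does not increase distances, so $\xi$ makes an angle of at least $\pi/\sqrt3>\pi/2$ with every element of $\Dir{q}$. Therefore $p$ is regular for $q$.
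\end{proof}

\begin{rem}
In this example the distance from $q$ really does increase at a linear rate in the direction $\xi$. Fix $0<r_1<\min\{1,|pq|\}$ and, for small $s>0$, let a segment from $x_s=(s,\xi)$ to $q$ first meet $\{r=r_1\}$ at $z_s=(r_1,\eta_s)$. Then
\[
|x_sq|\geq|x_sz_s|+|pq|-r_1\geq|pq|-s\cos\angle(\xi,\eta_s),
\]
and the limit points of $\eta_s$ as $s\to0$ lie in $\Dir{q}$.
\end{rem}

\section{Metrics without loop midpoints}
\label{S:Loops}

\begin{proof}[Proof of Theorem~\ref{T:Loops}]
A loop midpoint gives a non-constant geodesic loop of length at most twice the diameter. On the sphere, we will construct metrics in which all geodesic loops are longer than that.

Let $g_0$ be the round metric on the unit sphere $\Sph^n\subset\R^{n+1}$, $n\geq2$. For small $t>0$, set
\[
g_t=(1+t\phi)^2g_0,\qquad\phi(x)=x_1^5+x_2^3.
\]
The function $\phi$ is odd and $|\phi|\leq1$. Let $L_t$ and $d_t$ denote length and distance in $g_t$. All error terms below are uniform in the points and curves involved.

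Let $\gamma\colon[0,T]\to\Sph^n$, $T\leq2\pi$, be a unit speed arc of a great circle. Let $\sigma=\gamma+w$ be a curve in $\Sph^n$ with $w(0)=0$ and $\|w\|_{C^1}=O(t)$. We have $|\sigma'|=1+\ip{\gamma'}{w'}+O(t^2)$, $\gamma''=-\gamma$ and $2\ip{\gamma}{w}=-|w|^2$. Integration by parts gives
\begin{equation}
\label{Eq:Length}
L_t(\sigma)=T+\ip{\gamma'(T)}{w(T)}+t\int_0^T\phi(\gamma(s))\,ds+O(t^2).
\end{equation}

We first estimate the length of loops. Let $\sigma$ be a unit speed $g_t$-geodesic loop of length $0<L\leq2\pi$, and let $\gamma$ be the great circle with the same initial point and direction. Geodesics depend smoothly on $t$, so $\|\sigma-\gamma\|_{C^1[0,L]}=O(t)$. In particular, $2\sin(L/2)=|\gamma(L)-\gamma(0)|=O(t)$. The injectivity radii of the $g_t$ are bounded below, so $L$ is bounded away from zero, and hence $L=2\pi+O(t)$. We may thus reparametrize $\sigma$ linearly on $[0,2\pi]$ and apply \eqref{Eq:Length} with $T=2\pi$ and $w(T)=0$. The integral vanishes because $\phi$ is odd. Consequently, every non-constant $g_t$-geodesic loop has length
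\begin{equation}
\label{Eq:Loop}
L\geq2\pi-O(t^2).
\end{equation}

To estimate the diameter, define, for $p\in\Sph^n$ and unit vectors $u\perp p$,
\[
h_p(u)=\int_0^\pi\phi(p\cos s+u\sin s)\,ds.
\]
The substitution $s\mapsto\pi-s$ shows that $h_p$ is odd. We claim that it is never the restriction of a linear function. If $p=(\pm1,0,\dots,0)$, then $h_p(u)=\frac43u_2^3$, and the claim holds because $n\geq2$. Otherwise there are orthonormal vectors $a,b\perp p$ with $a_1>0$ and $b_1=0$. Then $h_p(a\cos\vartheta+b\sin\vartheta)$ is a trigonometric polynomial in $\vartheta$ in which $\cos5\vartheta$ has the non-zero coefficient $\frac{1}{16}a_1^5\int_0^\pi\sin^5s\,ds$. This proves the claim.

By compactness, the uniform distance from $h_p$ to the linear functions is at least some $c\in(0,1)$ independent of $p$. Since $h_p$ is odd, for every $p$ and every $y\in\R^{n+1}$ there is a unit vector $u\perp p$ with
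\begin{equation}
\label{Eq:Gain}
h_p(u)-\ip{y}{u}\leq-c.
\end{equation}

Let $p,q\in\Sph^n$. If $d_0(p,q)\leq\pi-5t$, then $d_t(p,q)\leq(1+t)(\pi-5t)\leq\pi-t$. Otherwise $p+q=ty$ with $|y|\leq5$. Choose $u$ as in \eqref{Eq:Gain}, put $\gamma(s)=p\cos s+u\sin s$, and let $\sigma(s)$ be the radial projection of $\gamma(s)+\frac{s}{\pi}ty$ to the sphere, for $0\leq s\leq\pi$. This curve joins $p$ to $q$, and \eqref{Eq:Length} applies with $\gamma'(\pi)=-u$ and $w(\pi)=ty$. We obtain
\[
d_t(p,q)\leq\pi+t\big(h_p(u)-\ip{y}{u}\big)+O(t^2)\leq\pi-ct+O(t^2).
\]
Thus $\diam(\Sph^n,g_t)\leq\pi-ct+O(t^2)$. By \eqref{Eq:Loop}, for all small $t>0$ every non-constant geodesic loop is longer than twice the diameter, and $g_t$ has no loop midpoint.

Now take a Riemannian product of such spheres. Suppose that two segments from $p$ to $q\neq p$ had opposite initial vectors. Their projections to a factor in which $p$ and $q$ differ would be segments with opposite initial vectors, which is impossible.

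It remains to prove openness. Suppose that $g^j\to g$ smoothly and that each $g^j$ has a loop midpoint $p_j$, with corresponding point $q_j$. The distance from $p_j$ to $q_j$ is at least the injectivity radius of $g^j$, which is bounded away from zero. A subsequence of the pairs of segments therefore converges to a pair of non-constant $g$-segments with the same endpoints and opposite initial vectors. So $g$ has a loop midpoint too.
\end{proof}

In low dimensions this determines all the manifolds that carry such metrics.

\begin{cor}
A closed connected manifold of dimension two or three admits a Riemannian metric with no loop midpoint if and only if it is a sphere.
\end{cor}

\begin{proof}
Spheres admit such metrics by Theorem~\ref{T:Loops}. By the classification of surfaces and Perelman's solution of the Poincar\'e conjecture, any other such manifold has non-trivial fundamental group. Given a metric on it, take a shortest non-contractible loop based at a point $q$, and let $p$ be its midpoint. This loop is a geodesic loop. Both of its halves are segments, since a shorter path from $p$ to $q$ would form a shorter non-contractible loop with one of them. Hence $p$ is a loop midpoint.
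\end{proof}

We do not know whether every closed simply connected manifold of dimension at least four admits a metric with no loop midpoint.

\begin{thebibliography}{99}

\bibitem{AKP} Alexander, S., Kapovitch, V., Petrunin, A., \emph{Alexandrov geometry: foundations}, Graduate Studies in Mathematics, 236. Amer. Math. Soc., Providence, RI, 2024.

\bibitem{BCK} Balacheff, F., Croke, C., Katz, M.~G., \emph{A Zoll counterexample to a geodesic length conjecture}, Geom. Funct. Anal. \textbf{19} (2009), no. 1, 1--10.

\bibitem{BIVZ} B\'ar\'any, I., Itoh, J., V\^ilcu, C., Zamfirescu, T., \emph{Every point is critical}, Adv. Math. \textbf{235} (2013), 390--397.

\bibitem{BGP} Burago, Yu., Gromov, M., Perelman, G., \emph{A.~D.~Alexandrov spaces with curvature bounded below}, Russian Math. Surveys \textbf{47} (1992), no. 2, 1--58.

\bibitem{Cal} Calabi, E., \emph{M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), no. 2, 269--294.

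\bibitem{GG} Galaz-Garc\'ia, F., Guijarro, L., \emph{Every point in a Riemannian manifold is critical}, Calc. Var. Partial Differential Equations \textbf{54} (2015); arXiv:1408.4777.

\bibitem{GP} Grove, K., Petersen, P., \emph{A radius sphere theorem}, Invent. Math. \textbf{112} (1993), 577--583.

\bibitem{GroShio} Grove, K., Shiohama, K., \emph{A generalized sphere theorem}, Ann. of Math. (2) \textbf{106} (1977), 201--211.

\bibitem{Hu} Hu, S.-T., \emph{Theory of retracts}, Wayne State University Press, Detroit, 1965.

\bibitem{IVZ} Itoh, J., V\^ilcu, C., Zamfirescu, T., \emph{With respect to whom are you critical?}, Adv. Math. \textbf{369} (2020); arXiv:1903.10908.

\bibitem{Kap} Kapovitch, V., \emph{Perelman's stability theorem}, Surveys in Differential Geometry, Vol. XI, 103--136, Int. Press, Somerville, MA, 2007.

\bibitem{Mit} Mitsuishi, A., \emph{Orientability and fundamental classes of Alexandrov spaces with applications}, arXiv:1610.08024.

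\bibitem{MY} Mitsuishi, A., Yamaguchi, T., \emph{Good coverings of Alexandrov spaces}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1508.07110.

\bibitem{Per1} Perelman, G., \emph{Alexandrov's spaces with curvatures bounded from below II}, preprint, 1991.

\bibitem{Per2} Perelman, G., \emph{Elements of Morse theory on Aleksandrov spaces}, St. Petersburg Math. J. \textbf{5} (1994), no. 1, 205--213.

\bibitem{Pet} Petrunin, A., \emph{Semiconcave functions in Alexandrov's geometry}, Surveys in Differential Geometry, Vol. XI, 137--201, Int. Press, Somerville, MA, 2007; arXiv:1304.0292.

\end{thebibliography}
\end{document}
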